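# Integrable Models of Generalized Dilaton Gravity with Back Reaction in Two Dimensions Based on a Hidden Chiral Current

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two-dimensional dilaton gravity with conformal matter and the anomaly term, allowing the action to contain an arbitrary function of the dilaton and its squared gradient. In null coordinates of the dilaton's sound cone, every such model reduces to a system of sigma model type whose connection is in general not metric. Under a regularity and a non-degeneracy assumption, we find all models for which this system has a chiral current quadratic in first derivatives. They are of Born–Infeld type, form a three-parameter family, and all possess a Lax pair. The symmetric models of Kazama, Satoh and Tsuchiya and the two-Liouville models are the members without higher-derivative terms. The new members include an integrable deformation of each of these symmetric models, the RST model among them, and a family whose general solution is obtained in closed form.

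## 1 Introduction

The back reaction of Hawking radiation can rarely be followed by analytic means. Two-dimensional dilaton gravity is the main exception, because the effect of many conformal matter fields is summarized there by the anomaly term [1]. Even so the resulting equations are hard, and most of what is known exactly comes from specially adjusted actions, such as those of Bilal and Callan, de Alwis [2], and Russo, Susskind and Thorlacius (RST) [3].

Kazama, Satoh and Tsuchiya (KST) [4] explained what these actions have in common. They found a symmetry which splits the dilaton-gravity sector into a free field and a Liouville field, and they determined the two-derivative actions that possess it. After field redefinitions these are labelled by one continuous parameter $\Delta$. The same class was later reached in other ways [5].

Solvable models outside this class have also been found. A suitable sum of two exponentials as potential gives two Liouville fields [6], with the Jackiw–Teitelboim model as a limit, and this structure survives the inclusion of the anomaly [7]. With further scalars one obtains Toda systems [8]. In all of these the action is quadratic in derivatives.

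The general consistent deformation of Jackiw–Teitelboim gravity is much larger. It contains an arbitrary function of $\phi$ and $(\nabla\phi)^2$, and without matter it is always soluble [9]. Such theories and their Horndeski relatives arise from higher-dimensional gravity and are now being used to study back reaction [10]. We know of no model of the class [9], non-linear in $(\nabla\phi)^2$, that has been shown to remain integrable once matter and the anomaly term are added. There is an evident obstacle. The dilaton then propagates on its own sound cone, so the light-cone free field of KST is lost.

In this article we extend the analysis of KST to this larger class. The property that survives is a chiral current of spin two, provided chirality is referred to the sound cone. We determine exactly which models have such a current, and show that every one of them is integrable. The one-parameter families of [4] and [6, 7] are thereby enlarged to a single family with three parameters.

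Several ingredients are borrowed. In the classical theory, the dilaton and the mass function are known to form a sigma model [11]. Sound coordinates are a standard tool for the Born–Infeld equation [12]. Our reduction was suggested by the classical theory of the bending of surfaces, where quadrics play a distinguished role (Weingarten, Darboux, Servant and Bianchi; see [13]), although no result from it is used below. The integrability of the biquadratic sigma models at which we arrive is also known [14]. What is new is the reduction in the presence of the anomaly, the classification, and the resulting gravity models.

The article is organized as follows. In Sec. 2 we reduce the field equations to sound coordinates and define the current. In Sec. 3 we solve the condition for its existence, give the Lax pair, and recover the existing models. Sec. 4 treats the space-time structure and two new families. Sec. 5 discusses what remains open.

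## 2 Reduction on the Sound Cone

### 2.1 The Action

We consider

$$
S=\frac1{\gamma^2}\int d^2x\sqrt{-g}\,\Big[q(\phi)R+H\big(\phi,(\nabla\phi)^2\big)\Big]+S_{anom}+S_{matter},
\tag{2.1}
$$

with minimally coupled conformal matter. The class of KST is $H=K(\phi)(\nabla\phi)^2+\Lambda e^{v(\phi)}$. We use their gauge and anomaly term,

$$
g_{\mu\nu}=e^{2(\rho+\omega(\phi))}\eta_{\mu\nu},\qquad
S_{anom}=\frac{\kappa}{\gamma^2}\int d^2x\,\big(\partial(\rho+\Omega(\phi))\big)^2,\qquad \kappa\neq0 .
$$

The flat metric is $-dx^+dx^-$. Subscripts $\pm$ denote derivatives with respect to $x^\pm$, and a prime denotes $d/d\phi$. Put

$$
\sigma=\rho+\Omega+\frac q\kappa,\qquad \Xi=e^{2\omega-2\Omega-2q/\kappa},\qquad h=\frac g\Xi=-e^{2\sigma}dx^+dx^- .
$$

Completing the square in $\partial\rho$, the dilaton-gravity part of the action becomes

$$
-\frac{4\kappa}{\gamma^2}\int d^2x\,\big[\sigma_+\sigma_-+e^{2\sigma}P(\phi,X)\big],\qquad X=e^{-2\sigma}\phi_+\phi_- ,
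\tag{2.2}
$$

where

$$
P=\frac{q'}{\kappa^2}\big(2\kappa(\omega'-\Omega')-q'\big)X-\frac{\Xi}{4\kappa}\,H\Big(\phi,-\frac{4X}{\Xi}\Big).
\tag{2.3}
$$

A model is therefore specified by the single function $P$. The equations of motion are

$$
(P_X\phi_+)_-+(P_X\phi_-)_+=e^{2\sigma}P_\phi ,
\tag{2.4}
$$

$$
\sigma_{+-}=e^{2\sigma}(P-XP_X).
\tag{2.5}
$$

They imply that $\tau_\pm=\sigma_\pm^2-\sigma_{\pm\pm}+P_X\phi_\pm^2$ depends on $x^\pm$ only. The constraints equate $\tau_\pm$ to a given function built from the matter energy-momentum tensor and the boundary function.

Under a change of conformal coordinates, $\tau_\pm$ acquires a Schwarzian derivative. Locally it can thus be given any prescribed form by solving linear ordinary differential equations. Hence arbitrary matter is accounted for once (2.4) and (2.5) are solved for $h$ and $\phi$.

The locus $X=0$, where $\nabla\phi$ is null, is the apparent horizon. We want models that are regular there, and we assume throughout:

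**(A)** *$P$ is real analytic near $X=0$ for $\phi$ in some interval, $P_X(\phi,0)\ne0$, and $U(\phi)\equiv P(\phi,0)$ satisfies $U'\neq0$.*

In the two-derivative case, the condition on $P_X$ says that the target metric of KST is non-degenerate. Constant $U$ is their Type II, which they also set aside. All statements below are local.

### 2.2 Equations in Sound Coordinates

Define

$$
p=P-2XP_X,\qquad D=XP_X^2 .
$$

By (A), we may use $(\phi,p)$ in place of $(\phi,X)$ near $X=0$ and regard $D$ as a function $D(\phi,p)$. It has a simple zero at $p=U(\phi)$. Differentiation gives $dD+P_X\,dp=P_XP_\phi\,d\phi$, so that

$$
D_p=-P_X,\qquad D_\phi=P_XP_\phi,\qquad X=\frac{D}{D_p^2},\qquad P=p-\frac{2D}{D_p}.
\tag{2.6}
$$

We also need the positive function $\delta$ defined by

$$
\delta^2\equiv D_p^2-2DD_{pp}=\frac{P_X^3}{P_X+2XP_{XX}} .
\tag{2.7}
$$

Where $X\neq0$, the forms $d\phi$ and $\vartheta=\phi_+dx^+-\phi_-dx^-$ are a basis of one-forms. Define a linear operation $\star$, with $\star^2=1$, by

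$$
\star d\phi=\frac{P_X}{\delta}\,\vartheta,\qquad \star\vartheta=\frac{\delta}{P_X}\,d\phi .
$$

Its eigenforms $d\phi\pm\star d\phi$ are the characteristic covectors of (2.4). Thus $\star$ is the Hodge star of the sound cone.

Since $d\phi\wedge\vartheta=-2Xe^{2\sigma}dx^+\wedge dx^-$, Eq. (2.4) reads $d(P_X\vartheta)=(P_\phi/2X)\,d\phi\wedge\vartheta$. By (2.6) this is

$$
d(\delta\star d\phi)=\frac{\delta D_\phi}{2D}\,d\phi\wedge\star d\phi .
\tag{2.8}
$$

To treat (2.5), introduce

$$
\alpha=\sigma_+dx^+-\sigma_-dx^--\tfrac12\,d\ln|\phi_+/\phi_-|,\qquad d\alpha=-2\sigma_{+-}\,dx^+\wedge dx^- .
$$

For any function $f$, write $df=f_\parallel\,d\phi+f_\perp\vartheta$. Inserting $2\sigma=\ln(\phi_+\phi_-/X)$ gives

$$
\alpha=\Big(\frac{\phi_{+-}}{\phi_+\phi_-}-\frac{X_\parallel}{2X}\Big)\vartheta-\frac{X_\perp}{2X}\,d\phi .
$$

Eq. (2.4) and the definition of $p$ give

$$
\frac{\phi_{+-}}{\phi_+\phi_-}=\frac{P_\phi-2X(P_X)_\parallel}{2XP_X},\qquad
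p_\parallel=P_\phi-P_XX_\parallel-2X(P_X)_\parallel,\qquad
p_\perp=-\frac{P_X^3}{\delta^2}X_\perp .
$$

Together these yield $\alpha=(\delta/2D)\star dp$. Moreover $P-XP_X=(D-pD_p)/P_X$. Hence, given (2.4), Eq. (2.5) is equivalent to

$$
d\Big(\frac\delta D\star dp\Big)=\frac{2\delta}{D}\,(D-pD_p)\,d\phi\wedge\star d\phi .
\tag{2.9}
$$

Now choose coordinates $y,\bar y$ with $\star dy=dy$ and $\star d\bar y=-d\bar y$, and denote the corresponding derivatives by $\partial,\bar\partial$. With $\Phi^i=(\phi,p)$, Eqs. (2.8) and (2.9) become

$$
\partial\bar\partial\Phi^k+\Gamma^k_{ij}\,\partial\Phi^i\bar\partial\Phi^j=0 .
\tag{2.10}
$$

In terms of $\lambda=\ln|\delta/D|$, the symmetric connection is

$$
\begin{aligned}
&\Gamma^\phi_{\phi\phi}=\frac{\delta_\phi}{\delta}-\frac{D_\phi}{2D},&&\Gamma^\phi_{\phi p}=\frac{\delta_p}{2\delta},&&\Gamma^\phi_{pp}=0,\\
&\Gamma^p_{\phi\phi}=2(pD_p-D),&&\Gamma^p_{\phi p}=\tfrac12\lambda_\phi,&&\Gamma^p_{pp}=\lambda_p .
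\end{aligned}
\tag{2.11}
$$

Nothing is lost in this reduction. Take any solution of (2.10) with $D\,\partial\phi\,\bar\partial\phi\neq0$, and define $X$ by (2.6) and $\vartheta=-\delta\star d\phi/D_p$. Choose $x^\pm$ with $dx^\pm\propto d\phi\pm\vartheta$, oriented so that $e^{2\sigma}\equiv\phi_+\phi_-/X$ is positive. The steps above can then be reversed, and they give (2.4) and (2.5). The metric $h=(\vartheta^2-d\phi^2)/4X$ is recovered without any integration:

$$
h=\frac{\delta^2(\star d\phi)^2-D_p^2\,d\phi^2}{4D}
=-\frac{\delta^2\,\partial\phi\,\bar\partial\phi}{D}\,dy\,d\bar y-\tfrac12D_{pp}\,d\phi^2 .
\tag{2.12}
$$

### 2.3 The Hidden Current

We say that a model has a *hidden current* if there is a non-zero symmetric tensor $G_{ij}(\phi,p)$ such that

$$
T=G_{ij}\,\partial\Phi^i\partial\Phi^j\qquad\text{satisfies}\qquad\bar\partial T=0
$$

on all solutions. We require $G_{ij}$ to be smooth only on a connected strip along one side of $X=0$. Its behavior as $X\to0$ is unrestricted.

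By (2.10),

$$
\bar\partial T=\nabla_kG_{ij}\,\bar\partial\Phi^k\,\partial\Phi^i\partial\Phi^j ,
$$

where $\nabla$ is the connection (2.11). The values of $\Phi$, $\partial\Phi$ and $\bar\partial\Phi$ at a point can be prescribed freely. The condition is therefore

$$
\nabla_kG_{ij}=0 .
\tag{2.13}
$$

It also implies $\partial\bar T=0$ for $\bar T=G_{ij}\bar\partial\Phi^i\bar\partial\Phi^j$. If $G$ is non-degenerate, (2.10) is then the equation of an ordinary sigma model with metric $G$, with neither a potential nor an anomaly term.

## 3 General Analysis of Models with a Hidden Current

### 3.1 Condition for the Existence of the Current

Written out, (2.13) consists of six equations:

$$
\begin{aligned}
\text{(a)}\quad&\partial_pG_{pp}=2\lambda_pG_{pp},\\
\text{(b)}\quad&\partial_pG_{\phi p}=\big(\lambda_p+\delta_p/2\delta\big)G_{\phi p}+\tfrac12\lambda_\phi G_{pp},\\
\text{(c)}\quad&\partial_\phi G_{pp}=\lambda_\phi G_{pp}+(\delta_p/\delta)\,G_{\phi p},\\
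\text{(d)}\quad&\partial_\phi G_{\phi p}=\big(\Gamma^\phi_{\phi\phi}+\tfrac12\lambda_\phi\big)G_{\phi p}+\Gamma^p_{\phi\phi}G_{pp}+(\delta_p/2\delta)\,G_{\phi\phi},\\
\text{(e)}\quad&\partial_pG_{\phi\phi}=(\delta_p/\delta)\,G_{\phi\phi}+\lambda_\phi G_{\phi p},\\
\text{(f)}\quad&\partial_\phi G_{\phi\phi}=2\Gamma^\phi_{\phi\phi}G_{\phi\phi}+2\Gamma^p_{\phi\phi}G_{\phi p}.
\end{aligned}
$$

We first show that $G_{pp}=0$. Put $z=p-U(\phi)$ and let $z\to0$ at fixed $\phi$. By (A), $e^\lambda$ diverges like $1/|z|$, and

$$
\lambda_\phi=\frac{U'}{z}+O(1),\qquad \delta_p=-\frac{DD_{ppp}}{\delta}=O(z).
\tag{3.1}
$$

Eq. (a) gives $G_{pp}=g_0(\phi)e^{2\lambda}$. Eq. (b) then reads

$$
\partial_p\big(\delta^{-1/2}e^{-\lambda}G_{\phi p}\big)=\tfrac12\,g_0\lambda_\phi\,\delta^{-1/2}e^{\lambda}=O(z^{-2}),
$$

so that $G_{\phi p}=O(z^{-2})$. Eq. (c) becomes

$$
(g_0'+g_0\lambda_\phi)\,e^{2\lambda}=(\delta_p/\delta)\,G_{\phi p}=O(z^{-1}).
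$$

Since $U'\ne0$, the left side grows like $z^{-3}$ unless $g_0=0$. Hence $G_{pp}=0$.

Next we show that $G$ is non-degenerate. A parallel tensor has constant rank, and $\det G=-G_{\phi p}^2$. So $G_{\phi p}$ vanishes either nowhere or everywhere. Suppose it vanishes everywhere, in which case $G_{\phi\phi}$ vanishes nowhere. Then (d) gives $\delta_p=0$, and (e) says that $G_{\phi\phi}$ is independent of $p$. By (f), the same is true of $\Gamma^\phi_{\phi\phi}$. This is impossible, because $\Gamma^\phi_{\phi\phi}=U'/2z+O(1)$.

Thus $G_{\phi p}\ne0$, and (c) gives $\delta_p=0$. By (3.1), *$D$ is a polynomial of degree at most two in $p$.*

Under a redefinition $\phi\to\tilde\phi(\phi)$, the variable $p$ is unchanged, while $D$ and $\delta$ are divided by $\tilde\phi'^2$. We use this freedom to set $\delta=1$, and keep the name $\phi$ for the normalized dilaton.

Eqs. (b) and (d) now say that $DG_{\phi p}$ is a constant, which we scale to one. Writing $G_{\phi\phi}=C/D$, we have

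$$
G=\frac{2\,d\phi\,\big(dp+\tfrac12C\,d\phi\big)}{D}.
\tag{3.2}
$$

With the bracket $\{Q_1,Q_2\}=Q_1\partial_pQ_2-Q_2\partial_pQ_1$, the remaining equations (e) and (f) are

$$
D_\phi=\{C,D\},\qquad C_\phi=4\{p,D\}.
\tag{3.3}
$$

Differentiating (2.7) with the help of the first of these gives $\partial_\phi\delta^2=2D^2C_{ppp}$. Hence $C$ also has degree at most two in $p$.

Conversely, if $C$ and $D$ are such polynomials, with $\delta=1$, and satisfy (3.3), then (3.2) solves (a)–(f). The quadratic polynomials form the Lie algebra $sl_2$ under the bracket, and (3.3) is the equation of Lagrange's top for this algebra, with $\phi$ as time.

### 3.2 Solution of the Condition

Let $\epsilon=P_X(\phi,0)=\pm1$. The first equation of (3.3) at $z=0$ fixes the constant term of $C$, so we may write

$$
D=-\epsilon z+bz^2,\qquad C=-U'+cz+wz^2 ,
\tag{3.4}
$$

where $b,c,w$ are functions of $\phi$. Comparing powers of $z$ in (3.3) gives

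$$
b'=bc+\epsilon w,\qquad U''+cU'=4\epsilon U,\qquad c'=2wU'+8bU,\qquad w'=4b .
$$

The last two equations imply $c=m+2wU$ with a constant $m$. Also $D_p^2=1+4bD$, so (2.6) gives $P_X=\epsilon(1-4bX)^{-1/2}$. We have arrived at the classification.

*Under assumption (A), a model has a hidden current if and only if, after a redefinition of the dilaton,*

$$
P=U(\phi)+\frac{2\epsilon X}{1+\sqrt{1-w'(\phi)X}},\qquad \epsilon=\pm1,
\tag{3.5}
$$

*where, for some constant $m$,*

$$
\begin{aligned}
U''+(m+2wU)\,U'-4\epsilon U&=0,\\
w''-(m+2wU)\,w'-4\epsilon w&=0 .
\end{aligned}
\tag{3.6}
$$

*The current is unique up to a constant factor and is given by (3.2) and (3.4).*

Eqs. (3.6) are the travelling-wave equations of the Chen–Lee–Liu system [15]. Their solutions depend on five constants, including $m$. A shift of $\phi$ removes one. A shift of $\sigma$, which rescales $U$ and $w$ inversely, removes another. Three essential parameters remain.

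By (2.12), the sound cone is the light cone of $h+b\,d\phi^2$. It lies inside the light cone of $g$ when $b=w'/4>0$. For $w'\ne0$ the field equations have four distinct characteristic directions wherever $X\neq0$, whereas a two-derivative model has only two. No redefinition of the fields $\rho$ and $\phi$ can therefore turn such a model into a two-derivative one.

### 3.3 Lax Pair

We now show that all the models (3.5), (3.6) are integrable. The first step is to bring $G$ to a simple form.

On quadratic polynomials, define a symmetric bilinear form by $\langle Q,Q\rangle=Q_p^2-2QQ_{pp}$. Then $\langle Q_1,\{Q_2,Q_3\}\rangle$ is totally antisymmetric, and

$$
\{Q_1,\{Q_2,Q_3\}\}=\langle Q_1,Q_2\rangle Q_3-\langle Q_1,Q_3\rangle Q_2 .
\tag{3.7}
$$

We have $\langle D,D\rangle=1$. Put $\beta=\langle p,D\rangle$. By (3.3), $\beta'=\langle p,\{C,D\}\rangle$, and both $J=\langle C,D\rangle$ and $E=\langle C,C\rangle+8\beta$ are constant.

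Let $\mathcal D=\partial_\phi-\frac12\{C,\cdot\,\}$. From (3.3) and (3.7),

$$
\mathcal DD=\tfrac12\{C,D\},\qquad \mathcal D^2D=2p-\tfrac14JC+\big(\tfrac14E-4\beta\big)D .
$$

Since $C-JD=\{D,\{D,C\}\}$, we also find

$$
\mathcal D\big(2p-\tfrac14JC\big)=\{p,C-JD\}=-2\beta\,\mathcal DD+\beta'D .
$$

It follows that

$$
\mathcal D^3D=4k\,\mathcal DD+2k'D,\qquad k=\frac E{16}-\frac{3\beta}2 .
\tag{3.8}
$$

The solutions of the Riccati equation $dp/d\phi=-C/2$ are the level sets of a function $M(\phi,p)$ which is fractional linear in $p$. Then $dM=M_p(dp+\frac12C\,d\phi)$, and

$$
G=\frac{2\,d\phi\,dM}{\check D},\qquad \check D=M_pD .
$$

Because $\check D\,\partial_M=D\,\partial_p$, the function $\check D(\phi,M)$ is quadratic in $M$. Furthermore, $\mathcal D$ is the Lie derivative of vector fields $Q\,\partial_p$ along $\partial_\phi-\frac12C\partial_p$, which is $\partial_\phi$ at fixed $M$. So (3.8) says that

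$$
\check D_{\phi\phi\phi}=4k\check D_\phi+2k'\check D .
$$

The solutions of this equation are quadratic forms in two solutions $\psi_1,\psi_2$ of $\psi''=k\psi$. Take these with unit Wronskian and put $u=\psi_2/\psi_1$, so that $du=d\phi/\psi_1^2$. Then

$$
G=\frac{2\,du\,dM}{N(u,M)},
\tag{3.9}
$$

*where $N=\check D/\psi_1^2$ is a polynomial of degree at most two in each variable.* The field equations (2.10) become

$$
\mathcal E_u\equiv\partial\bar\partial u-\frac{N_u}{N}\,\partial u\,\bar\partial u=0,\qquad
\mathcal E_M\equiv\partial\bar\partial M-\frac{N_M}{N}\,\partial M\,\bar\partial M=0 .
\tag{3.10}
$$

Sigma models of this kind are known to be integrable [14]. To cover all degenerate $N$ at once, we give a short direct proof, with a polynomial pair in the spirit of [16].

Let $n=(1,u,M,uM)^T$, and choose a constant symmetric matrix $\hat N$ with $n^T\hat Nn=N$. Let $B$ be the symmetric matrix of the quadratic form $2(n_1n_4-n_2n_3)$. It is non-degenerate and $n^TBn=0$. Thus $\hat N_\zeta=\hat N+\zeta B$ represents $N$ for every $\zeta$.

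For two vectors, write $\xi_1\wedge\xi_2=(\xi_1\xi_2^T-\xi_2\xi_1^T)\hat N_\zeta$, and define

$$
L=\frac{2\,\partial M}{N}\;n\wedge n_M,\qquad \bar L=\frac{2\,\bar\partial u}{N}\;n\wedge n_u .
\tag{3.11}
$$

The matrix $n\wedge n_M$ depends only on $u$, and $n\wedge n_u$ only on $M$. Direct computation gives

$$
\partial_u(n\wedge n_M)-\partial_M(n\wedge n_u)=2\,n_u\wedge n_M ,
$$

$$
[\,n\wedge n_M,\;n\wedge n_u]=N\,n_u\wedge n_M+\tfrac12N_M\,n\wedge n_u-\tfrac12N_u\,n\wedge n_M ,
$$

$$
\bar\partial\Big(\frac{\partial M}N\Big)=\frac{\mathcal E_M}N-\frac{N_u}{N^2}\,\partial M\,\bar\partial u,\qquad
\partial\Big(\frac{\bar\partial u}N\Big)=\frac{\mathcal E_u}N-\frac{N_M}{N^2}\,\partial M\,\bar\partial u .
\tag{3.12}
$$

Combining them,

$$
[\,\partial+L,\;\bar\partial+\bar L\,]=\frac2N\big(\mathcal E_u\;n\wedge n_u-\mathcal E_M\;n\wedge n_M\big).
$$

The matrix $\hat N_\zeta$ is invertible for all but at most four values of $\zeta$. For such $\zeta$, the two matrices on the right are linearly independent. *Hence (3.11) is a Lax pair whose flatness is equivalent to the field equations.*

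The spectral parameter cannot be removed. On a solution depending only on $y+\bar y$, a gauge transformation built from the fields and their derivatives merely conjugates $L-\bar L$. But there $L-\bar L=2\,n\wedge\xi$ with $\xi=(n_M\,\partial M-n_u\,\partial u)/N$. Using $n_u^TBn_M=-1$ and $n_u^TBn_u=n_M^TBn_M=0$, we find

$$
\frac{d}{d\zeta}\operatorname{tr}(L-\bar L)^2=-8N\,\xi^TB\,\xi=-8T ,
$$

and $T$ can be given any value.

### 3.4 Existing Models

The two-derivative members have $w'\equiv0$, which by (3.6) forces $w=0$. Then

$$
P=U+\epsilon X,\qquad U''+mU'-4\epsilon U=0 .
$$

The two cones coincide, and the currents $T,\bar T$ are

$$
-2\epsilon\big(\phi_{\pm\pm}-2\sigma_\pm\phi_\pm+\tfrac12m\,\phi_\pm^2\big).
\tag{3.13}
$$

Generically $U$ is a combination of $e^{a_1\phi}$ and $e^{a_2\phi}$ with $a_1a_2=-4\epsilon$. The fields $2\sigma+a_i\phi$ then obey decoupled Liouville equations, as in [6, 7]. Coinciding exponents give the Jackiw–Teitelboim case.

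For the action of KST, (2.3) gives

$$
U=-\frac{\Lambda}{4\kappa}\,e^{-2r/\kappa},\qquad r=q-\frac\kappa2(v+2\omega-2\Omega).
\tag{3.14}
$$

In terms of the normalized dilaton, their target metric is $\kappa(d\sigma^2+\epsilon\,d\phi^2)$. Their field $V$ is $2\sigma+\ln|U|$ up to a constant. Their condition $\nabla_i\nabla_jV=0$ therefore means

$$
U=U_0e^{a\phi},\qquad \Delta=\frac{4+\epsilon a^2}{\kappa}.
$$

For every $a\ne0$ this solves (3.6) with $w=0$ and $m=4\epsilon/a-a$. So all their Type I models are included. Their free field is proportional to $F=\phi-\epsilon a\sigma/2$, and (3.13) equals

$$
a\,\tau_\pm-2\epsilon F_{\pm\pm}-\frac4a\,F_\pm^2 .
$$

This is the combination of their conserved quantities that extends beyond two derivatives.

## 4 Space-time Structure and New Models

### 4.1 Solutions with a Horizon

Every model (3.5), (3.6) has explicit solutions containing an arbitrary function. Take $M=M(y)$, so that $\bar T=0$ and $\mathcal E_M=0$. The other equation becomes $\bar\partial(\partial u/N)=0$. After a reparametrization of $y$, this is $\partial\phi=\check D(\phi,M(y))$, with $\bar y$ labelling the integration constant.

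Use $y$ and $\phi$ as coordinates. Then $\star d\phi=2\check D\,dy-d\phi$, and (2.12) gives

$$
h=M_p^2D\,dy^2-M_p\,dy\,d\phi-b\,d\phi^2,\qquad g=\Xi\,h ,
\tag{4.1}
$$

where $p$ is determined by $M(\phi,p)=M(y)$. This is a metric of Vaidya type in which $M$ serves as the mass function, and it includes the anomaly exactly.

The determinant of $h$ is $-M_p^2D_p^2/4$. The metric is therefore regular at $D=0$, and the field equations hold there by continuity.

For constant $M$, the vector $\partial_y$ is a Killing vector with $h$-norm $M_p^2D$. At $D=0$, the derivative of $D$ with respect to $\phi$ at fixed $M$ is

$$
D_\phi-\tfrac12CD_p=\tfrac12\epsilon U'\neq0 .
$$

So each model has a one-parameter family of stationary solutions with a non-degenerate Killing horizon.

### 4.2 Deformations of the Symmetric Models

For any $a\neq0$, Eqs. (3.6) are solved by

$$
U=U_0e^{a\phi},\qquad w=w_0e^{-a\phi},\qquad m=\frac{4\epsilon}a-a-2U_0w_0 .
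\tag{4.2}
$$

The action is then invariant under $\phi\to\phi+t$, $\sigma\to\sigma-at/2$, which is the symmetry of KST. Conversely, this symmetry forces $U\propto e^{a\phi}$ and $w'\propto e^{-a\phi}$, so (4.2) exhausts the symmetric members. *Every Type I model of KST thus has a one-parameter integrable deformation that preserves its symmetry.*

Let us write this out for $\Delta=0$, which covers the models of [2, 3]. Here $\epsilon=-1$, and by (3.14) we may take the normalized dilaton to be $r/\kappa$, with $a=-2$. Then

$$
X=-\frac{\Xi\,(\nabla r)^2}{4\kappa^2},\qquad \Xi\,e^{2r/\kappa}=e^{-v}.
$$

Put $w'=16\kappa^3\nu\,e^{2r/\kappa}$ with a constant $\nu$. By (2.3) and (3.5), the deformed model is

$$
H=K(\nabla\phi)^2+\Lambda e^{v}+\frac{4\nu\,e^{-v}\,\big((\nabla r)^2\big)^2}{\Big(1+\sqrt{1+4\kappa\nu\,e^{-v}(\nabla r)^2}\,\Big)^2},
\tag{4.3}
$$

where $\phi$ is now the original dilaton. For the RST model one takes

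$$
q=e^{-2\phi}-\frac{\kappa\phi}2,\qquad K=4e^{-2\phi},\qquad v=-2\phi,\qquad \omega=\Omega=0,\qquad r=e^{-2\phi}+\frac{\kappa\phi}2 .
$$

The deformation is subluminal for $\kappa\nu>0$. It has a finite classical limit, in which the new term becomes $\nu e^{-v}((\nabla q)^2)^2$. The square root in (4.3) is the completion of this term required to keep the hidden current when the anomaly is present.

### 4.3 Models Solvable in Closed Form

Some of the higher-derivative members are solvable in the strong sense of [4]. Let $a_1\ne a_2$ be real with $a_1a_2=-4\epsilon$, let $A_1A_2\neq0$, and put

$$
Y=Y_1+Y_2,\qquad Y_i=A_ie^{-a_i\phi},\qquad m=-a_1-a_2,\qquad \mu=a_1-a_2 .
$$

Then $Y''=mY'+4\epsilon Y$. The quantity $I\equiv Y'^2-YY''=-\mu^2Y_1Y_2$ satisfies $I'=mI$. On an interval where $YY'\ne0$, define

$$
U=\frac1Y,\qquad w=\frac{I}{Y'},\qquad\text{so that}\qquad w'=-\frac{4\epsilon Yw}{Y'}=\frac{4\epsilon\mu^2\,YY_1Y_2}{Y'^2}.
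\tag{4.4}
$$

Multiplied by $Y^2$, the first equation of (3.6) reduces to $-2Y''+2(Y'^2-I)/Y=0$, which holds by the definition of $I$. The second follows from

$$
\frac{w''}{w'}=m+\frac{Y'}Y-\frac{2Y''}{Y'}=m+\frac{2w}Y+\frac{4\epsilon w}{w'} .
$$

To find the metric (3.9), introduce $l_1=\mu Y_1p+a_2$ and $l_2=\mu Y_2p-a_1$. Eq. (3.4) gives

$$
C=\frac{4\epsilon+mY'p+Ip^2}{Y'},
$$

$$
D=\frac{\epsilon(1-Yp)(Y''+Ip)}{Y'^2}=\frac{\epsilon\,(l_1+l_2)(a_1Y_1l_2-a_2Y_2l_1)}{\mu Y'^2}.
$$

Define

$$
u=a_1A_1e^{-\mu\phi/2}-a_2A_2e^{\mu\phi/2},\qquad M=e^{\mu\phi/2}\,\frac{l_1}{l_2}.
\tag{4.5}
$$

Their differentials are

$$
du=\frac\mu2\,e^{-m\phi/2}\,Y'\,d\phi,\qquad \frac{dM}M=\frac{\mu Y'}{l_1l_2}\Big(dp+\tfrac12C\,d\phi\Big).
$$

Substitution into (3.2) yields

$$
G=\frac{4\epsilon}{\mu}\,\frac{du\,dM}{N},\qquad N=a_1A_1+uM-a_2A_2M^2 .
$$

The constant prefactor does not affect (3.10). The important point is that $N$ is linear in $u$.

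Where $M\,\partial M\,\bar\partial M\neq0$, set

$$
\varrho_2=\frac{\partial M\,\bar\partial M}{N},\qquad \varrho_1=\frac{\varrho_2}{M^2}.
$$

Direct differentiation gives

$$
\partial\bar\partial\ln|M|=\frac{\mathcal E_M}{M}-a_1A_1\varrho_1-a_2A_2\varrho_2 .
$$

When $\mathcal E_M=0$, Eq. (3.12) and $N_{uu}=0$ give

$$
\partial\bar\partial\ln|\varrho_2|=-\partial\Big(N_u\frac{\bar\partial u}{N}\Big)+\bar\partial\Big(N_M\frac{\partial M}{N}\Big)=-2a_2A_2\varrho_2-\frac MN\,\mathcal E_u .
$$

Since $2\ln|M|=\ln|\varrho_2|-\ln|\varrho_1|$, the field equations are equivalent to two Liouville equations on the sound cone:

$$
\partial\bar\partial\ln|\varrho_1|=2a_1A_1\varrho_1,\qquad \partial\bar\partial\ln|\varrho_2|=-2a_2A_2\varrho_2 .
$$

The general solution is therefore

$$
\varrho_1=\frac{\partial f_1\,\bar\partial\bar f_1}{a_1A_1(f_1+\bar f_1)^2},\qquad
\varrho_2=-\frac{\partial f_2\,\bar\partial\bar f_2}{a_2A_2(f_2+\bar f_2)^2},
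$$

$$
M^2=\frac{\varrho_2}{\varrho_1},\qquad
u=\frac1M\Big(\frac{\partial M\,\bar\partial M}{\varrho_2}-a_1A_1+a_2A_2M^2\Big).
\tag{4.6}
$$

Here $f_i(y)$ and $\bar f_i(\bar y)$ are arbitrary functions, subject to $\varrho_1\varrho_2>0$. Eq. (4.5) then gives $\phi$ and $p$, and (2.12) gives the metric. No integration is involved. Only the coordinates $x^\pm$ adapted to a given matter distribution remain to be found, from the ordinary differential equations of Secs. 2.1 and 2.2.

Consider the signs $\epsilon=-1$ and $U<0$, which are those of the RST model with $\kappa,\Lambda>0$. For $A_1,A_2<0$, the model (4.4) satisfies (A) for all real $\phi$ and is subluminal. Also $u(\phi)$ is a bijection of the real line. As $\phi\to\pm\infty$, the product $w'U$ tends to zero and $U$ approaches a single exponential. The model thus interpolates between two models of KST, with $\Delta=(4-a_1^2)/\kappa$ and $\Delta=(4-a_2^2)/\kappa$.

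In the two-Liouville models of Sec. 3.4, $N$ is linear in the mass function, whereas here it is linear in $u(\phi)$. The reduced sigma models are of the same form, with the two null coordinates exchanged. The gravity theories are nevertheless different, since here the matter and the dilaton propagate on different cones.

## 5 Discussions

We have replaced the symmetry condition of KST by the weaker requirement of a hidden current, and imposed it on actions containing an arbitrary function of two variables. Under assumption (A), this requirement is equivalent to (3.5) and (3.6). All of these models have a Lax pair and the exact solutions (4.1). Those of Sec. 4.3 have a general solution in closed form.

For a generic member, and for the deformation (4.3), we have not obtained such a closed form. Constructing evaporating solutions with $T\bar T\ne0$ there is a problem for the inverse scattering method based on (3.11).

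The classification has definite limits. It concerns currents quadratic in the first derivatives of $\phi$ and $p$, and says nothing about currents of higher order, such as those of Toda theories. It does not cover constant $U$, functions $P$ that are singular at the horizon, or Horndeski terms that cannot be brought to the form (2.1) without changing the anomaly term.

Finally, the analysis is semiclassical and local. The map to the sigma model preserves the equations of motion, but we have not shown it to be canonical, so the known quantum properties of the sigma models cannot simply be carried over. The models of Sec. 4.3, in which everything is expressed through four chiral functions, seem the natural place to begin a quantum treatment.
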